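\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\hV}{\widehat V}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Factorizable sums]
{Factorizable sums of Virasoro characters:\\ the products of odd period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Mukhin asked which alternating sums of characters in a Virasoro minimal
series are infinite products, and he obtained two families from the triple
and quintuple product identities. We find all such products of odd period,
in all minimal series. Besides the triple and quintuple products there are
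exactly nine. This answers the question completely for the series $(2,p')$.
The proof rests on a functional equation for the expansion of the product
at $q=1$.
\end{abstract}

\maketitle

\section{Introduction}
A character of a Virasoro minimal model is a theta series divided by
$(q;q)_\infty$. Occasionally a character, or a combination of characters, is
also an infinite product. Such products appear in the Andrews--Gordon
identities \cite{A1}, in the Borwein conjecture \cite{A2} and in the counting
of form factors \cite{Ch}. Mukhin \cite{M} raised the following problem.

\medskip
{\bf Question.} Determine the alternating sums of characters from one minimal
series which are products of factors $(1\pm q^i)^{\pm1}$.
\medskip

The known results give examples, or classify products of a restricted shape.
\begin{itemize}
\item Factorizations of one character and of combinations of two characters
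are studied in \cite{Ch}, \cite{BF}, \cite{FFW}. Their relation to modular
units is explained in \cite{ES}.
\item Sums of arbitrary length are factorized in \cite{MMO} and \cite{M}. All
of them come from the triple or the quintuple product identity.
\item Mersmann \cite{Me} listed the holomorphic eta quotients of weight
$1/2$, see also \cite{B}. Lemke Oliver \cite{LO} listed the eta quotients
which are theta series of Dirichlet characters. In an eta quotient of level
$N$ the exponent of $1-q^n$ depends only on $\gcd(n,N)$, so these lists do
not reach even the Rogers--Ramanujan products.
\item Krattenthaler, Merca and Radu \cite{KMR} proved that some theta series
of neither the triple nor the quintuple kind are products. Further examples
were found by a computer search in \cite{JU}.
\end{itemize}

We prove a converse to these constructions. Suppose that
$\prod_n(1-q^n)^{e_n}$ is a theta series up to a power of $q$, and that the
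integers $e_n$ have an odd period. We make no assumption on the size of the
period, on the size of the $e_n$, or on the coefficients of the series. Then,
up to rescaling, the product is a triple product, a quintuple product, or one
of nine sporadic products, see Theorem \ref{main}.

Six of the sporadic products have period $35$ and are those of \cite{KMR}. The
other three have period $27$, and we have not found them in the literature.
One of them gives
\[
\big(\chi^{(2,9)}_{1,1}+\chi^{(2,9)}_{1,3}+\chi^{(2,9)}_{1,4}\big)(q^9)
=\frac{q^{-6}\,(q^2,q^7;q^9)_\infty}{(q,q^8;q^9)_\infty\,(q^6,q^{21};q^{27})_\infty}.
\]

In the Andrews--Gordon series $(2,p')$ every factorization has odd period. So
for these series the Question is answered completely, see Theorem \ref{AG}.
For the other series we settle the products of odd period only. Products of
even period are not classified here, and they include further sporadic
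examples, see \cite{KMR}, \cite{JU}.

The proof has three steps. First we expand the product at the cusp $q=1$. This
gives a lacunary series $\Phi$ with cyclotomic coefficients. Next we compare
the decay of the product and of the series at roots of unity. It follows that
$\Phi$ is supported on triangular numbers and that there are only ten
possibilities for the degree of its first non-constant term. Finally, since
the period is odd, $\Phi$ and a Galois conjugate of $\Phi$ satisfy a
functional equation, which we solve in each of the ten cases.

Section \ref{mm} fixes the notation. The results are stated in Section
\ref{res} and proved in Section \ref{pf}.

\section{Minimal models}\label{mm}
Put $(u_1,\dots,u_k;v)_\infty=\prod_{i\ge0}\prod_j(1-u_jv^i)$ and
$\e(x)=\exp(2\pi ix)$. Let $p,p'>1$ be coprime. For $0<r<p$ and $0<s<p'$, the
characters of the $(p,p')$ minimal series are, see \cite{RC},
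\[
\chi^{(p,p')}_{r,s}(q)=\frac{q^{-\frac{(p'-p)^2}{4pp'}}}{(q;q)_\infty}
\sum_{j\in\Z}\Big(q^{\frac{(2pp'j+p'r-ps)^2}{4pp'}}-q^{\frac{(2pp'j+p'r+ps)^2}{4pp'}}\Big).
\]

Let $F(q)=\prod_{n\ge1}(1-q^n)^{e_n}$ with $e_n\in\Z$. We say that $F$ has
{\it period} $N$ if $e_{n+N}=e_n$ for all $n$. We call $F$ a {\it theta
product} if
\begin{equation}\label{theta}
q^hF(q)=\frac12\sum_{x\in\Z}V(x)\,q^{\lambda x^2}
\end{equation}
for some $h\in\Q$, $\lambda\in\Q_{>0}$ and some even periodic function $V$ on
$\Z$. Products $F_1,F_2$ are {\it equivalent} if $F_1(q^k)=F_2(q^l)$ for some
positive integers $k,l$.

Let $X$ be a linear combination of characters from one minimal series. If
$X(q^n)$ is a power of $q$ times a product as in the Question, then this
product multiplied by $(q^n;q^n)_\infty$ is a theta product. So the Question
is a question about theta products.

\section{Main results}\label{res}
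\subsection{Triple and quintuple products}
Set
\[
J_{i,N}=(q^i,q^{N-i},q^N;q^N)_\infty,\qquad
Q_{i,N}=\frac{(q^{2i},q^{N-2i},q^N;q^N)_\infty}{(q^i,q^{N-i};q^N)_\infty}.
\]
The triple product identity gives
\begin{equation}\label{triple}
q^{\frac{(N-2i)^2}{8N}}J_{i,N}=\sum_{j\in\Z}(-1)^jq^{\frac{(2Nj+N-2i)^2}{8N}}.
\end{equation}
In particular,
$\chi^{(2,p')}_{1,s}=q^{((p'-2s)^2-(p'-2)^2)/8p'}J_{s,p'}/(q;q)_\infty$.
We use the quintuple product identity in the form
\begin{equation}\label{quint}
\frac{(x,z^2,x/z^2;x)_\infty}{(z,x/z;x)_\infty}
=\sum_{j\in\Z}(-1)^jx^{j(3j-1)/2}(z^{3j}+z^{1-3j}).
\end{equation}
It gives $Q_{i,N}=J_{N+3i,3N}+q^iJ_{N-3i,3N}$. Thus $J_{i,N}$ and $Q_{i,N}$
are theta products for $0<2i<N$. For odd $N$ they occur in the series $(2,N)$
and $(2,3N)$ respectively.

\subsection{Sporadic products}
Set
\begin{align*}
R_i&=\frac{Q_{i,9}}{(q^{6i},q^{27-6i};q^{27})_\infty}, && i=1,2,4,\\
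K_{i,j}&=\frac{J_{i,7}}{(q^j,q^{5-j};q^5)_\infty}, && i=1,2,3,\quad j=1,2.
\end{align*}
The six $K_{i,j}$ are theta products by \cite[Theorems 1--6]{KMR}. For
example, Theorem 1 of \cite{KMR} amounts to
\begin{equation}\label{K}
K_{1,1}=J_{43,105}+q^4J_{22,105}-q^7J_{13,105}+q^9J_{8,105},
\end{equation}
a factorization in the series $(2,105)$.

\begin{theorem}\label{27}
The three $R_i$ are theta products. Writing
$\chi_s=\chi^{(2,9)}_{1,s}(q^9)$, we have
\begin{gather*}
\chi_1+\chi_3+\chi_4=\frac{q^{-6}R_1}{(q^9;q^9)_\infty},\qquad
-\chi_1+\chi_2+\chi_3=\frac{q^{-5}R_2}{(q^9;q^9)_\infty},\\
\chi_2-\chi_3+\chi_4=\frac{q^{-6}R_4}{(q^9;q^9)_\infty}.
\end{gather*}
\end{theorem}
The proof is in Section \ref{pf27}.

\subsection{Classification}

\begin{theorem}\label{main}
Every theta product of odd period is equivalent to one of the following:
\begin{enumerate}
\item $J_{i,N}$ or $Q_{i,N}$, where $N$ is odd and $0<2i<N$;
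\item one of the three products $R_i$;
\item one of the six products $K_{i,j}$.
\end{enumerate}
\end{theorem}
The proof occupies Sections \ref{cusp}--\ref{pfmain}.

In the next theorem no periodicity is assumed. Its hypothesis covers every
product allowed in the Question.

\begin{theorem}\label{AG}
Let $X$ be a rational linear combination of characters of the series
$(2,p')$. Suppose that $(q^n;q^n)_\infty X(q^n)=q^h\prod_i(1-q^i)^{e_i}$ for
some $n$, $h$ and some bounded sequence of integers $e_i$. Then the product is
equivalent to one of those in Theorem \ref{main}.

Each product in Theorem \ref{main} arises in this way. The $R_i$ arise only if
$9\mid p'$, and the $K_{i,j}$ only if $105\mid p'$.
\end{theorem}
The proof is in Section \ref{pfAG}.

\begin{rem}
If $F(q)$ is a theta product, then so is $F(-q)$. Hence Theorem \ref{main}
also describes the theta products for which $F(-q)$ has odd period.
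\end{rem}

\section{Proofs}\label{pf}
\subsection{Proof of Theorem \ref{27}}\label{pf27}
We apply the quintuple product identity twice. First,
\begin{equation}\label{Q9}
Q_{1,9}=J_{12,27}+qJ_{6,27},\quad Q_{2,9}=J_{12,27}+q^2J_{3,27},\quad
Q_{4,9}=J_{6,27}-qJ_{3,27}.
\end{equation}
Divide $Q_{i,9}$ by $(q^{6i},q^{27-6i};q^{27})_\infty$. One summand gives
$(q^{27};q^{27})_\infty=J_{27,81}$. The other gives a quintuple product in
$q^3$, to which \eqref{Q9} applies again:
\begin{align*}
R_1&=Q_{2,9}(q^3)+qJ_{27,81}=J_{36,81}+qJ_{27,81}+q^6J_{9,81},\\
R_2&=J_{27,81}+q^2Q_{4,9}(q^3)=J_{27,81}+q^2J_{18,81}-q^5J_{9,81},\\
R_4&=Q_{1,9}(q^3)-qJ_{27,81}=J_{36,81}-qJ_{27,81}+q^3J_{18,81}.
\end{align*}
It remains to use $\chi_s=q^{((9-2s)^2-49)/8}J_{9s,81}/(q^9;q^9)_\infty$.
\qed

\subsection{The expansion at $q=1$}\label{cusp}
Until the end of Section \ref{pfmain}, $F$ is a theta product whose least
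period $N$ is odd, and $p,\ell$ denote primes. We regard $e$ as a function on
$\Z/N\Z$. The function $V$ in \eqref{theta} is integer valued. Let $M$ be its
least period and put
\[
\hV(\xi)=\sum_{x\bmod M}V(x)\,\e(x\xi/M).
\]
By Galois conjugation, whether $\hV(\xi)$ vanishes depends only on
$\gcd(\xi,M)$. For $q=\exp(-2\pi y/N)$ and $t=\exp(-2\pi/y)$, Poisson
summation gives
\begin{equation}\label{poisson}
q^hF(q)=C_1\,y^{-1/2}\sum_{\xi\in\Z}\hV(\xi)\,t^{\xi^2/\delta}
\end{equation}
with constants $C_1\ne0$ and $\delta\in\Q_{>0}$.

\begin{lem}\label{even}
We have $e_{-n}=e_n$ and $e_0=1$.
\end{lem}
\begin{proof}
The Mellin transform of $\log F(\exp(-\ep))$ is $-\Gamma(s)\zeta(s+1)L(s)$,
where $L(s)=\sum e_nn^{-s}$. By \eqref{poisson}, the asymptotic expansion of
$\log F(\exp(-\ep))$ as $\ep\to0$ contains $-\frac12\log\ep$ and no $\ep^k$
with $k\ge2$. Hence $L(0)=-\frac12$, and $L(-k)=0$ for even $k\ge2$. For such
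$k$, the value $L(-k)$ is a non-zero multiple of
$\sum_{r\ge1}r^{-k-1}\sum_{j\bmod N}e_j\sin(2\pi jr/N)$. Letting $k\to\infty$
we see that all the inner sums vanish. So $e$ is even, and then
$L(0)=-e_0/2$.
\end{proof}

Define
\[
\Phi(t)=\prod_{j\bmod N}(\e(j/N)\,t;t)_\infty^{e_j}=\sum_{n\ge0}a_nt^n,\qquad
P(r)=\sum_{j\bmod N}e_j\,\e(jr/N).
\]
The $a_n$ are totally real algebraic integers, and
\begin{equation}\label{log}
-\log\Phi(t)=\sum_{r\ge1}\frac{P(r)}r\,\frac{t^r}{1-t^r}.
\end{equation}
So $\Phi$ determines $P$, and therefore determines $F$ up to equivalence. We
say that $n$ {\it occurs} in a power series if the coefficient of $t^n$ is not
zero.

\begin{lem}\label{form}
Let $\xi_0$ be the least positive integer with $\hV(\xi_0)\ne0$; it divides
$M$. The function $\hV$ vanishes at even integers. After replacing $N$ by $3N$
if necessary,
\begin{equation}\label{series}
\Phi(t)=\sum_{\xi>0}\frac{\hV(\xi)}{\hV(\xi_0)}\,t^{n(\xi)},\qquad
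n(\xi)=\frac{\xi^2-\xi_0^2}8 .
\end{equation}
The greatest common divisor of the integers occurring in $\Phi$ is $1$ or $3$,
and in the second case $3\nmid\xi_0$.
\end{lem}
\begin{proof}
By Lemma \ref{even} and the transformation formulae for $\eta$ and
$\vartheta_1$, we have $q^{h_0}F(q)=C_2\,y^{-1/2}t^{P(0)/24}\Phi(t)$ for some
$h_0$ and $C_2\ne0$. Comparison with \eqref{poisson} as $y\to0$ gives
$h_0=h$. The number $P(0)$ is odd, because $N$ is odd, $e$ is even and
$e_0=1$. So $\hV(0)=0$, $P(0)=24\xi_0^2/\delta$, and \eqref{series} holds
with $\delta$ in place of $8$.

If $\Phi$ were a series in $t^\ell$, then by \eqref{log} the function $P$
would vanish outside $\ell\Z$, and $e$ would have period $N/\ell$. Hence
$\delta$ is the greatest common divisor of the numbers $\xi^2-\xi_0^2$ with
$\hV(\xi)\ne0$. These $\xi$ have no common factor, since $M$ is the least
period. Therefore each of them is prime to $\delta$.

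Taking $\xi=u\xi_0$ we get $\delta\mid u^2-1$ for all $u$ prime to $M$, so
$\delta\mid24$. Since $P(0)$ is odd, $\delta$ is $8$ or $24$. If $\delta=24$,
we replace $N$ by $3N$, which replaces $\Phi(t)$ by $\Phi(t^3)$.
\end{proof}

A Galois conjugate of $\Phi$ satisfies \eqref{log} and \eqref{series} with
$e_n$ and $V(x)$ replaced by $e_{un}$ and $V(ux)$, where $u$ is prime to $MN$.
So the estimates below hold for all conjugates of $\Phi$.

\subsection{Decay at roots of unity}
For odd $d$ and $r$ put
\[
H(d)=\sum_{k\ge1}\frac{P(kd)}{k^2},\qquad
S(r)=\sum_{i\ge0}\frac{P(2^ir)}{4^i}=\sum_{k\ \mathrm{odd}}\frac{\mu(k)}{k^2}H(kr),
\]
where $\mu$ is the M\"obius function. Define a multiplicative function
$\kappa$ on odd integers as follows. If $p^v$ is the exact power of $p$
dividing $\xi_0$, then
\[
\kappa(p^k)=p^{\lfloor k/2\rfloor}\quad(k\le2v),\qquad \kappa(p^{2v+1})=2p^v,\qquad
\kappa(p^k)=4p^v\quad(k\ge2v+2).
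\]

\begin{lem}\label{gap}
For odd $d$ we have $0\le H(d)\le\pi^2\kappa(d)^2/2$. If $\ell\mid\xi_0$ and
$\ell\nmid d$, then $H(d)\le\pi^2\kappa(d)^2/(2\ell^2)$.
\end{lem}
\begin{proof}
The {\it spectrum} of a periodic function $W$ on $\Z$ is the set of
$\alpha\in\Q$ for which the mean value of $W(\xi)\e(-\alpha\xi)$ is not zero.

Let $j$ be prime to $d$, and let $t=\e(j/d)\exp(-\ep)$ with $\ep\to0$. By
\eqref{log} and dominated convergence, $-\ep\log|\Phi(t)|\to H(d)/d^2$. By
\eqref{series} and Poisson summation, the same limit is $8\pi^2\alpha_d^2$,
where $\alpha_d$ is the least absolute value in the spectrum of the even
function $W_j(\xi)=\hV(\xi)\e(jn(\xi)/d)$. So $H(d)=8\pi^2d^2\alpha_d^2$, and
$\alpha_d$ does not depend on $j$. In particular, the spectrum of any linear
combination of the $W_j$ avoids the interval $(-\alpha_d,\alpha_d)$.

For each $p^k\,\|\,d$ choose an integer $\nu$ with $p^{k-1}\,\|\,\nu$. Let
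$\phi_p(n)$ be $1$ if $n\equiv0$, be $-1$ if $n\equiv\nu\pmod{p^k}$, and be
$0$ otherwise. Then $\phi_p$ is a combination of the characters $\e(jn/p^k)$
with $p\nmid j$. Therefore
\[
W(\xi)=\hV(\xi)\prod_{p\mid d}\phi_p(n(\xi))
\]
is a combination of the $W_j$, and $W(\xi_0)\ne0$. If $k\le2v+1$, we choose
$\nu$ so that $\xi_0^2+8\nu$ is not a square modulo $p^k$. Counting square
roots, we find that $W$ is supported on at most $\kappa=\kappa(d)$ classes
modulo $2d$.

Let $G(\alpha)$ be the mean value of $W(\xi)\e(-\alpha\xi)$. For any $\alpha$
and any integer $u$, the sequence $i\mapsto G(\alpha+iu/2d)$ satisfies a
linear recurrence of order $\kappa$ whose characteristic roots are roots of
unity. If $G(\alpha)\ne0$, this sequence cannot have $\kappa$ consecutive
zeros. Taking $u=1$ we obtain $\alpha_d\le\kappa/4d$, which is the first
claim.

Now let $\ell\mid\xi_0$ and $\ell\nmid d$. Write $2dM=\ell^sM'$ with
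$\ell\nmid M'$, and let $\OO=\Z_{(\ell)}[\e(1/M')]$. Since $V$ is integer
valued, the values of $G$ lie in $\Q(\e(1/2d))$. Multiply $W$ by a power of
$\ell$ so that these values lie in $\OO$ but not all in $\ell\OO$. We claim
that
\begin{equation}\label{per}
G(\alpha+1/\ell)\equiv G(\alpha)\pmod{\ell\OO}.
\end{equation}
For $b\in\Z/M'\Z$ put
\[
T_b(Z)=\sum_{x\bmod M'}\ \sum_{0\le i<\ell^s}
G\Big(\frac x{M'}+\frac i{\ell^s}\Big)\,\e(xb/M')\,Z^i\ \in\ \OO[Z],
\]
so that $W(\xi)=T_\xi(\e(\xi/\ell^s))$. Cyclotomic polynomials of
$\ell$-power order are irreducible over $\Q(\e(1/M'))$.

Let $z=\e(\xi_0/\ell^{s+1})$; then $z\ne1$. Choose $\xi\equiv\xi_0\pmod{M'}$
with $\xi\equiv\xi_0/\ell\pmod{\ell^s}$. Then $\gcd(\xi,M)=\xi_0/\ell$, so
$T_{\xi_0}(z)=W(\xi)=0$. Hence the minimal polynomial of $z$ divides
$T_{\xi_0}$. The value of that polynomial at $z^\ell$ is $\ell$, so $\ell$
divides $W(\xi_0)=T_{\xi_0}(z^\ell)$. All the ratios $W(\xi)/W(\xi_0)$ are
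algebraic integers by \eqref{series}. So $\ell$ divides every value of $W$,
and in particular every $T_b(\e(1/\ell^s))$.

Thus, modulo $\ell$, each $T_b$ is a multiple of the $\ell^s$-th cyclotomic
polynomial, and its coefficients have period $\ell^{s-1}$. Fourier inversion
modulo $M'$ gives \eqref{per}.

Take $\alpha$ with $G(\alpha)\notin\ell\OO$, and take $u$ with
$u\ell\equiv1\pmod{2d}$. By \eqref{per},
\[
G(\alpha+i/2d\ell)\equiv G(\alpha+iu/2d)\pmod{\ell\OO}.
\]
The extreme coefficients of the recurrence are units. So this sequence cannot
have $\kappa$ consecutive zeros modulo $\ell$, and
$\alpha_d\le\kappa/4d\ell$.
\end{proof}

Call $r$ {\it initial} if, for some $k\ge2$, it is the least integer which
occurs in $\Phi$ and is not divisible by $k$. The least positive integer
occurring in $\Phi$ is initial.

Let $r$ be initial. By \eqref{log}, $P$ vanishes at the proper divisors of
$r$, and $P(r)=-ra_r$. Since $N$ is odd, $P(2n)$ is always a conjugate of
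$P(n)$. So $r$ is odd. Moreover,
\begin{equation}\label{lower}
|S(r)|>0.94\,r\qquad\text{for some conjugate of }\Phi.
\end{equation}
Indeed, if $a_r$ is rational, then $|S(r)|\ge4r/3$. Otherwise take the
conjugate for which $|a_r|$ is largest. Then $|a_r|\ge\sqrt2$ by Kronecker's
theorem, and $|S(r)|\ge\frac23\sqrt2\,r$.

We shall use the numerical bounds
\[
\prod_{p\ge5}(1+4/p^2)<1.42,\qquad\prod_{p\ge3}(1-4/p^2)<0.41.
\]

\begin{lem}\label{tri}
We have $\xi_0=1$, so only triangular numbers occur in $\Phi$. Moreover,
$|S(r)|<6.1\,\kappa(r)^2$ for all odd $r$.
\end{lem}
\begin{proof}
Suppose that $\ell\mid\xi_0$. By Lemma \ref{form}, $\ell$ is odd and there is
an initial $r$ prime to $\ell$. We have
\[
S(r)=\sum_{\gcd(k,2\ell)=1}\frac{\mu(k)}{k^2}\Big(H(kr)-\frac{H(k\ell r)}{\ell^2}\Big).
\]
Since $\kappa(\ell)=1$, Lemma \ref{gap} places both terms in the bracket
between $0$ and $\pi^2\kappa(kr)^2/(2\ell^2)$. Hence
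\[
\frac{|S(r)|}r\le\frac{\pi^2}{2\ell^2}\prod_{p\ne2,\ell}\gamma_p,\qquad
\gamma_p=\frac{\kappa(p^k)^2+p^{-2}\kappa(p^{k+1})^2}{p^k}\quad(p^k\,\|\,r).
\]
Each $\gamma_p$ is at most one of the numbers $1+4/p^2$, $4/p+16/p^3$ and
$16/p^2+16/p^4$. So $\gamma_3<2$, and $\gamma_p\le1+4/p^2$ for $p\ge5$. This
gives $|S(r)|<0.78\,r$ if $\ell=3$, and $|S(r)|<0.57\,r$ if $\ell\ge5$. Both
contradict \eqref{lower}. So $\xi_0=1$.

Now $\kappa(p)=2$, and $\kappa(p^k)=4$ for $k\ge2$. In particular
$\kappa(pd)\le2\kappa(d)$. Since $H\ge0$, we may bound $S(r)$ above by the
terms with $\mu(k)=1$ and below by those with $\mu(k)=-1$. Thus
\[
|S(r)|\le\frac{\pi^2}4\kappa(r)^2\Big(\prod_{p\ge3}(1+4/p^2)+\prod_{p\ge3}(1-4/p^2)\Big)
<6.1\,\kappa(r)^2.\qedhere
\]
\end{proof}

Put $\rho(r)=r/\kappa(r)^2$. This function is multiplicative, with
$\rho(p)=p/4$ and $\rho(p^k)=p^k/16$ for $k\ge2$. By Lemma \ref{tri} and
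\eqref{lower},
\begin{equation}\label{rho}
\rho(r)<6.5\qquad\text{for every initial }r.
\end{equation}

\subsection{The functional equation}
Consider the field generated by all roots of unity of odd order. Let
$x\mapsto x'$ be the automorphism which squares these roots. It acts on power
series coefficientwise. Let $\G$ be the set of series $U=1+O(t)$ over this
field such that
\begin{equation}\label{hecke}
U(t)\,U(-t)\,U'(t^4)=U(t^2)^2\,U'(t^2).
\end{equation}
This is a multiplicative Hecke relation at the prime $2$, cf.\ \cite{G}. The
set $\G$ is a group, and it is stable under $t\mapsto t^k$ for odd $k$.

For any complex $z$, separating even and odd factors shows that \eqref{hecke}
holds with $(zt;t)_\infty$ in place of $U$ and $(z^2t;t)_\infty$ in place of
$U'$. Hence $\Phi\in\G$. If $z$ is a root of unity of odd order, then $\G$
also contains
\begin{gather*}
\Theta_z(t)=(t,zt,t/z;t)_\infty=\sum_{j\ge0}(-1)^j(z^j+z^{j-1}+\dots+z^{-j})\,t^{j(j+1)/2},\\
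\Omega_z(t)=(t,z^2t,t/z^2;t)_\infty/(zt,t/z;t)_\infty.
\end{gather*}
By \eqref{quint}, only triangular numbers occur in $\Omega_z(t^3)$. If
$\Phi=\Theta_z(t)$ or $\Phi=\Omega_z(t^3)$, then $F$ is equivalent to a product
in part (1) of Theorem \ref{main}. Here $\Theta_1$ is excluded by $e_0=1$, and
$\Omega_1$ corresponds to $J_{1,3}$.

\begin{lem}\label{grp}
\begin{enumerate}
\item The coefficients of the odd powers of $t$ in an element of $\G$ can be
prescribed arbitrarily.
\item If $U=1+at^m+\cdots\in\G$ with $a\ne0$, then $m$ is odd, and no even
number strictly between $0$ and $2m$ occurs in $U$.
\item If moreover $2m$ does not occur in $U$, then $a=-(1+z+z^{-1})$ for a
root of unity $z$ of odd order.
\item If $U\in\G$ and $U=1+at+O(t^7)$, then $a=0$.
\item Let $U_1\ne U_2$ in $\G$ both be $1+at^m+O(t^{m+1})$ with $a\ne0$. Let
$k$ be the least integer occurring in $U_1-U_2$. Then $k$ is odd, and $k+m$
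also occurs in $U_1-U_2$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\log U=\sum L_nt^n$, then \eqref{hecke} reads
$2L_{2n}=2L_n+L_n'-L_{n/2}'$, where $L_{n/2}=0$ for odd $n$. This gives (1)
and (2).

In (3) it gives $a'=-a^2-2a$. So $x=-a-1$ satisfies $x'=x^2-2$. Write
$x=z+z^{-1}$. Some power of the automorphism fixes $x$, so
$z^{2^i}=z^{\pm1}$ for some $i\ge1$.

In (4), the coefficient of $t^6$ in \eqref{hecke} gives $-a^2a'=a^2a'$.

In (5), write $U_1/U_2=1+\beta t^k+\cdots$. By (2), $k$ is odd and the even
number $k+m<2k$ does not occur in $U_1/U_2$. So the coefficient of $t^{k+m}$
in $U_1-U_2=U_2(U_1/U_2-1)$ is $a\beta\ne0$.
\end{proof}

From now on $m$ is the least positive integer occurring in $\Phi$, and
$a=a_m$.

\begin{lem}\label{ten}
We have $m\in\{1,3,15,21,45,55,105,153,171,231\}$.
\end{lem}
\begin{proof}
If $\kappa(m)\ge128$, then $\rho(m)\ge\rho(3^2\cdot5^2\cdot7^2\cdot11)>7$. So
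\eqref{rho} gives $\kappa(m)\le64$ and $m<27000$. The triangular numbers whose
double is triangular are $3,105,3570,121275,\dots$. Since $m$ is odd, we may
assume that $2m$ is not triangular.

By Lemma \ref{grp}(3), $a=-(1+z+z^{-1})$, where $z$ has odd order $s\ne3$.
Pass to the conjugate with $z=\e(1/s)$. Then
\[
S(m)/m=\sum_{i\ge0}4^{-i}\big(1+2\cos(2^{i+1}\pi/s)\big).
\]
This equals $4$ for $s=1$, exceeds $1.56$ for $s=5$, and exceeds $2.24-1/3$
for $s\ge7$. By Lemma \ref{tri}, $\rho(m)<6.1/1.56<3.92$.

An odd triangular number has the form $u(2u\pm1)$ with $u$ odd. Here $u\le89$,
because $m<3.92\cdot64^2$. Since $\rho\ge9/16$ everywhere, $m$ has no prime
factor above $23$. Evaluating $\rho(u)\rho(2u\pm1)$ for these $u$ leaves the
ten stated numbers. The smallest value rejected is $\rho(4095)=3.999\ldots$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Let $D(m)$ be the set of odd $n>m$ such that $n$ and $n+m$ are both
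triangular. Such an $n$ equals $(\xi^2-1)/8$, where $\xi=2m/\Delta-\Delta$ and
$\Delta$ divides $2m$. This gives $D(1)=D(3)=\emptyset$ and
\[
\begin{array}{c|l@{\qquad\quad}c|l}
m&D(m)&m&D(m)\\ \hline
15&21,\ 105&105&171,\ 561\\
21&45&153&253,\ 1225\\
45&91,\ 231&171&325,\ 14535\\
55&351,\ 1485&231&435,\ 6555,\ 26565
\end{array}
\]
Lemma \ref{grp}(5) has two consequences.

\smallskip
(A) Let $\Psi=1+at^m+O(t^{m+1})\in\G$ be supported on triangular numbers. Then
either $\Psi=\Phi$, or the least integer occurring in $\Phi-\Psi$ lies in
$D(m)$.

(B) If $\Phi$ is not a series in $t^m$, then the least integer occurring in
$\Phi$ and not divisible by $m$ lies in $D(m)$. To see this, compare $\Phi$
with $U(t^m)$, where $U\in\G$ has odd part $a_mt+a_{3m}t^3+a_{5m}t^5+\cdots$.
By Lemma \ref{form}, the hypothesis holds whenever $m>3$.

\smallskip
We show that, apart from $\Theta_z(t)$ and $\Omega_z(t^3)$, there are at most
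nine possibilities for $\Phi$.

\medskip\noindent{\bf The case $m=1$.}
By Lemma \ref{grp}(3) and (A), $\Phi=\Theta_z$.

\medskip\noindent{\bf The case $m=3$.}
By (A), $\Phi$ is determined by $a$. By (B), $\Phi(t)=U(t^3)$, where $U\in\G$
is supported on pentagonal numbers:
\[
U=1+at+bt^2+ct^5+dt^7+gt^{12}+O(t^{15}).
\]
Put $T=t^2$. Modulo $T^8$ we have
\begin{align*}
U(t)U(-t)&=1+(2b-a^2)T+b^2T^2-2acT^3-2adT^4-c^2T^5\\
&\qquad+2(g-cd)T^6+(2bg-d^2)T^7,\\
U(T)^2&=1+2aT+(a^2+2b)T^2+2abT^3+b^2T^4+2cT^5+2acT^6+2(bc+d)T^7.
\end{align*}
Compare the coefficients of $T,\dots,T^7$ in \eqref{hecke}. Since $a\ne0$, we
obtain in turn
\begin{align}
a'&=2b-a^2-2a,\label{e1}\\
b'&=b^2-4ab+2a^3+2a^2-2a,\label{e2}\\
c&=-a^3+2a+2ab-b-b^2,\label{e3}\\
d&=(1-a)b^2+a^2b-(a^2-1)(a^2+a-1),\\
c'&=-c^2-2c-2aa'c-a'b^2+(2b-a^2-2ab)b',\label{e5}\\
g&=cd+aa'd+ac+a'c+ac',\label{e6}\\
d'&=2bg-d^2-2d-a'c^2-2c(ab'+aa'+b+b')-(a^2+2b)c'.\label{e7}
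\end{align}
Applying the automorphism to \eqref{e3} gives a second expression for $c'$.
Subtract it from \eqref{e5} and use \eqref{e1}--\eqref{e3}. The result factors:
\[
2\,\big(b^2+(1-a)b+a^3+a^2-2a-1\big)\,(a+b-ab)=0.
\]

Suppose that the first factor vanishes. For $u=z+z^{-1}$ we have
\[
\Omega_z=1+(1+u-u^2)\,t+\big((2+u-u^2)u-1\big)\,t^2+\cdots.
\]
If $a=-1$, then $U=\Omega_1$ by (A). Otherwise put $u=(b+1)/(a+1)=z+z^{-1}$.
The first factor equals $(a+1)^2(u^2-u+a-1)$, so $a,b$ are the first two
coefficients of $\Omega_z$. By \eqref{e1} and \eqref{e2}, $a',b'$ are then the
first two coefficients of $\Omega_{z^2}$. Hence $u'=u^2-2$. As in Lemma
\ref{grp}(3), $z$ is a root of unity of odd order, and $U=\Omega_z$ by (A).

Suppose that the second factor vanishes, that is, $(a-1)(b-1)=1$. Then also
$(a'-1)(b'-1)=1$. Substituting $b=a/(a-1)$ in \eqref{e1} and \eqref{e2}, we
get
\[
0=(a'-1)(b'-1)-1=-\frac{2a\,(a^2+a-3)(a^2-a-1)(a^3-3a+1)}{(a-1)^3}.
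\]
If $a^2+a=3$, then \eqref{e1} gives $a'=a+3$, which is not a conjugate of $a$.
If $a^2=a+1$, then \eqref{e1}--\eqref{e6} give $a'=1-a$, $b=g=-d=a+1$ and
$c=-2$. So $d'=a-2$, whereas \eqref{e7} gives $d'=19a+10$, a contradiction.
Therefore $a^3-3a+1=0$. This leaves at most three series.

\medskip
In the remaining cases we compare $\Phi$ with an auxiliary $\Psi\in\G$ which
agrees with it up to $t^m$. We denote by $k$ the least integer occurring in
$\Phi-\Psi$. By Lemma \ref{grp}(5), $k$ is odd, and each of $k$ and $k+m$ is
triangular or occurs in $\Psi$. If $k$ is not triangular, then it is the least
non-triangular number occurring in $\Psi$.

\medskip\noindent{\bf The case $m=15$.}
By (B), $\beta=a_{21}\ne0$. Let $A,B\in\G$ have odd parts $at+a_{45}t^3$ and
$\beta t$, and put $\Psi=A(t^{15})B(t^{21})$. A number below $105$ has at most
one representation $15i+21j$. So $\Phi$ and $\Psi$ agree in degrees $15$, $21$
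and $45$.

Suppose that $k<105$. If $k$ is triangular, it is $55$ or $91$, and $k+15$ is
neither triangular nor divisible by $3$. If $k$ is not triangular, then
$k=15i+21j$, where one of $i,j$ is odd and the other is even and positive.
Then one of the non-triangular numbers $30,60,90,42,84$ is less than $k$ and
occurs in $\Psi$. Both alternatives are impossible, so $\Phi=\Psi+O(t^{105})$.

It follows that $A=1+at+a_{45}t^3+O(t^7)$ and $B=1+\beta t+O(t^5)$. By Lemma
\ref{grp}(3) and (5),
\[
A=\Theta_z+O(t^7),\qquad B=\Theta_w+O(t^5)
\]
for some roots of unity $z,w$. So $6$ does not occur in $\Theta_z$, and $3$
does not occur in $\Theta_w$. This means that $z$ has order $7$ and $w$ has
order $5$. There are six possibilities for $(a,\beta)$.

Suppose that two different series $\Phi,\Phi_1$ have the same $(a,\beta)$. By
(A), $\Phi-\Phi_1=\gamma t^{105}+\gamma_1t^{120}+O(t^{136})$ with
$\gamma\ne0$. The coefficient of $t^{126}$ in $\Phi/\Phi_1$ is then
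$-\beta\gamma\ne0$, contrary to Lemma \ref{grp}(2). This leaves at most six
series.

\medskip\noindent{\bf The case $m=21$.}
By (B), $a_{45}\ne0$. Let $A,B\in\G$ have odd parts $at+a_{105}t^5$ and
$a_{45}t$, and put $\Psi=A(t^{21})B(t^{45})$. Representations $21i+45j$ are
unique below $315$. If $a_{105}=0$, then one of $42,84,126$ occurs in $\Psi$
by Lemma \ref{grp}(4). Otherwise $150$ occurs. None of these numbers is
triangular, so $k<150$.

If $k$ is triangular, it is $55$ or $91$, and $k+21$ is neither triangular nor
divisible by $3$. If it is not, then as before one of the non-triangular
numbers $42,84,126,90$ is less than $k$ and occurs in $\Psi$. So this case is
impossible.

\medskip
For the last six values of $m$ put
\[
\Psi=\prod_{n\in\{m\}\cup D(m)}B_n(t^n),
\]
where $B_n\in\G$ has odd part $a_nt$. By Lemma \ref{grp}(4), one of $2,4,6$
occurs in $B_m$.

\medskip\noindent{\bf The cases $m=45,55,153,171,231$.}
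Let $n=\min D(m)$; then $n>3m/2$. A number up to $7m$ which occurs in $\Psi$
is uniquely of the form $im+jn$ with $i,j\in\{0,1,2,4,6\}$, except for $231$
and $276$ when $m=45$. In each of the five cases, none of the numbers
\begin{equation}\label{list}
2m,\ 3m,\ 4m,\ 5m,\ 6m,\ 2n-m,\ 2n,\ 2n+m,\ 4n-m
\end{equation}
is triangular. Hence $k<6m$.

If $k$ is not triangular, then one of $2m,4m,2n$ is less than $k$ and occurs
in $\Psi$, which is impossible. So $k$ is triangular. By construction
$k\notin D(m)$, so $k+m$ is an even non-triangular number occurring in $\Psi$.
Then $k+m=im+jn$ with $i$ and $j$ even. Thus $k$ is in the list \eqref{list},
a contradiction.

\medskip\noindent{\bf The case $m=105$.}
Since $\rho(561)>8$, (B) and \eqref{rho} give $a_{171}\ne0$. A number up to
$906$ which occurs in $\Psi$ is uniquely of the form $105i+171j+561l$, where
each of $i,j,l$ is $1$ or even. So one of the non-triangular numbers
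$381,591,801$ occurs in $\Psi$, and $k\le801$.

The odd $k$ with $105<k\le801$ for which each of $k$ and $k+105$ is triangular
or of the above form are $171$, $447$, $561$ and $789$. In degrees $171$ and
$561$ the series $\Phi$ and $\Psi$ agree. If $447$ or $789$ occurs in $\Psi$,
then so does the smaller non-triangular number $342$ or $684$. So this case is
impossible too.

\medskip
We have shown that, up to equivalence, at most nine theta products of odd
period lie outside part (1) of the theorem. The $R_i$ and $K_{i,j}$ are nine
pairwise inequivalent theta products, with least periods $27$ and $35$. Each
has $17$ non-zero exponents in its least period, while a product equivalent to
one in part (1) has at most five. Theorem \ref{main} follows. \qed

\subsection{Proof of Theorem \ref{AG}}\label{pfAG}
Let $q=\e(\tau)$ and $\theta_s=q^{(p'-2s)^2/8p'}J_{s,p'}$. Up to a power of
$q$, the sum $X$ is a rational combination $Y$ of the functions
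$\theta_s/\eta$. Since $p'$ is odd, the group $\Gamma(p')$ acts on all these
functions by one character of finite order, see \cite[Chapter 3]{FK}. A
product with bounded exponents has no zeros in the unit disc. Hence a power of
$Y$ is a modular unit for $\Gamma(p')$.

Some power of any such unit is a constant times a product of integer powers of
Siegel functions of level $p'$, see \cite[Chapter 2]{KL}. So, with
$x=q^{1/p'}$,
\[
\log(\eta Y)=\mathrm{const}+h_1\log x+\sum_{i\ge1}\ \sum_{j\bmod p'}
c(i,j)\log\big(1-\e(j/p')x^i\big),
\]
where $c(i,j)\in\Q$ depends only on $i,j$ modulo $p'$. The double sum is a
series in $x$ with rational coefficients, so we may average it over the Galois
group. This replaces each logarithm by a rational combination of the series
$\log(1-x^{di})$ with $d\mid p'$. Therefore the exponents of $\eta Y$, written
as a product in $x$, have the odd period $p'^2$. They are integers by the
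hypothesis and the uniqueness of product expansions. So Theorem \ref{main}
applies.

By \eqref{triple}, combinations of the $\theta_s$ correspond to even functions
$V$ which vanish at even integers and satisfy $V(x+2p')=-V(x)$. This space is
stable under $V(x)\mapsto V(ux)$ for odd $u$. The products $J_{i,N}$,
$Q_{i,N}$, $R_i$ and $K_{1,1}$ were realized in Section \ref{res}. The other
$K_{i,j}$ are obtained from \eqref{K} by the conjugation described after Lemma
\ref{form}.

Finally, let $V_0$ be the function attached to $R_i$ or $K_{i,j}$ in the
series $(2,9)$ or $(2,105)$. Its support has no common factor, and its least
period is $36$ or $420$ respectively. The function attached to an equivalent
product is a multiple of $V_0(x/k)$ for some positive integer $k$, where $V_0$
is extended by zero outside $\Z$. If it has period $4p'$, then $36$,
respectively $420$, divides $4p'$. \qed

\end{document}
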